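\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exes}[teo]{Examples}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\proj}{{\mathbb P}}
\newcommand{\calv}{{\mathcal V}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\calx}{{\mathcal X}}
\DeclareMathOperator{\Ine}{Ine}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The cohomological dimension of inertia groups]{Castelnuovo's theorem and the cohomological dimension of inertia groups}
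\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The plane Cremona transformations fixing pointwise a curve of genus $>1$ form an abelian group, and this fails in genus $1$. We give a statement that holds for every non-uniruled divisor on a rationally connected variety: the commutator subgroup of the inertia group has finite cohomological dimension, bounded in terms of the dimension of the variety. The same is true of the ramification group, whose cohomological dimension is exactly $8$ for a smooth plane cubic.

We also obtain a bound in terms of the Picard numbers of the Calabi--Yau fibres of the divisor. For a K3 surface without elliptic pencil, lying in any rationally connected threefold, the inertia group is abelian if the Picard number is $1$, and has free commutator subgroup if the Picard number is $2$.

\medskip
\noindent{\sc Keywords.} Cremona transformations, fixed divisors, inertia groups, adjoint linear systems, Calabi--Yau pairs, cohomological dimension.
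\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complex projective variety of dimension $n\geq 2$, with function field $L$, and let $D\subset X$ be a prime divisor, with valuation $v$. The \emph{inertia group} $\Ine(D)$ consists of the birational transformations of $X$ that fix a general point of $D$. Equivalently, it is the group of $\C$-automorphisms of $L$ that preserve $v$ and act trivially on $\C(D)$. If $t$ is a uniformizer of $v$, the residue of $g(t)/t$ does not depend on $t$, and defines a homomorphism
\[\lambda:\Ine(D)\to\C(D)^*.\]
Its kernel is the \emph{ramification group} $\Ram(D)$; see \cite{Giz} for this terminology in birational geometry. The ramification group contains the commutator subgroup of $\Ine(D)$.

We call $g$ a \emph{de Jonqui\`eres element} if it acts trivially on a subfield $K$ such that $L$ is the function field of a smooth conic over $K$. A subgroup of $\Ine(D)$ is \emph{admissible} if none of its non-trivial elements has finite order or is a de Jonqui\`eres element.

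\medskip

Our starting point is the theorem of Castelnuovo \cite{Cas}, which in this language reads:

\smallskip
\emph{The inertia group of a plane curve of genus $>1$ has no non-trivial admissible subgroup.}
\smallskip

\noindent Blanc, Pan and Vust \cite{BPV} sharpened it by showing that this group is either cyclic of order at most $3$ or a one-dimensional torus over $\C(x)$. They also observed that the inertia groups of a line and of a smooth cubic are not abelian. For the cubic, Blanc \cite{Bla} found generators, and a free product of uncountably many involutions. In higher dimension, Araujo, Corti and Massarenti \cite{ACM} raise the problem of describing the inertia group of a Calabi--Yau divisor, and solve it in some cases. Examples in products of projective lines are studied in \cite{HH}.

One would like to know what remains of Castelnuovo's theorem when the divisor is not of general type. A group is trivial exactly when its cohomological dimension $\cd$ is zero, and we show that admissible groups always have small cohomological dimension. The only hypothesis is the following one.
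\begin{equation}\tag{$*$}
\text{On a smooth projective model $Y$ on which $D$ is smooth, $K_Y+D$ is pseudo-effective.}
\end{equation}
It does not depend on $Y$, because such a pair $(Y,D)$ is canonical.

\begin{teo}\label{teo1}
There are integers $c(n)$, with $c(2)=8$, having the following property. If $X$ is uniruled of dimension $n$ and $D$ satisfies $(*)$, then every admissible subgroup of $\Ine(D)$ has cohomological dimension at most $c(n)$. This applies to $\Ram(D)$, and hence to the commutator subgroup of $\Ine(D)$.

Condition $(*)$ holds whenever $X$ is rationally connected and $D$ is not uniruled. It also holds for every irreducible plane curve that is not Cremona equivalent to a line.
\end{teo}

These groups are often uncountable. The following examples should be kept in mind.

\begin{exes}\label{exes1}
a) Let $L$ be the function field of a conic over $K$, and let $D$ be a closed point of degree $2$ of this conic. The $K$-automorphisms of the conic that lie in $\Ine(D)$ form a group isomorphic to $\C(D)^*/K^*$. We call it a \emph{de Jonqui\`eres torus}.

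b) A smooth plane cubic is fixed by one such torus for each of its points, obtained by projecting from the point.

c) Let $X\subset\proj^2\times\proj^2$ be the flag threefold, which is rational, and let $D$ be a very general section of bidegree $(2,2)$. Then $D$ is a K3 surface with Picard lattice $\left(\begin{smallmatrix}2&4\\4&2\end{smallmatrix}\right)$ \cite{Weh}, so it has no elliptic pencil. The two projections give two de Jonqui\`eres tori.
\end{exes}

Our second theorem gives a bound in terms of $D$ alone. A \emph{Calabi--Yau fibre} of $D$ is a geometrically integral projective variety $F$ of positive dimension over a field $\kappa$, with $\C\subset\kappa\subset\C(D)$, such that $F$ has function field $\C(D)$, canonical singularities, and $K_F\sim_\Q 0$. We put
\[\varrho(D)=\sup_F\rho(F),\]
where $\rho(F)$ is the Picard number over $\kappa$, and $\varrho(D)=0$ if there is no such $F$. We say that $D$ has an \emph{abelian factor} if some $F$ has a normal finite cover $F'$, \'etale in codimension one, with $H^1(F',\calo_{F'})\neq0$. A curve of genus $1$ has an abelian factor. A variety of general type has no Calabi--Yau fibre at all.

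\begin{teo}\label{teo2}
Let $X$ be rationally connected, let $D$ be non-uniruled, and let $G\subset \Ine(D)$ be admissible.
\begin{enumerate}
\item If $(X,D)$ is canonical and $K_X+D\sim_\Q0$, then $\cd G\leq\max(\varrho(D)-1,8)$.
\item Suppose that $D$ has no abelian factor, and that a pair $(Y,D)$ as in $(*)$ has a good minimal model. Then
\[\cd G\leq\max(\varrho(D)-1,0).\]
If moreover $\varrho(D)\leq1$, then $\Ine(D)$ is either finite cyclic or a de Jonqui\`eres torus.
\end{enumerate}
\end{teo}

The good minimal model exists when $n\leq3$ \cite{KMM}, and in the situation of (1). Its existence in all dimensions is announced in the preprints \cite{Op1,Op2}. We keep it as a hypothesis, so that our proofs do not depend on them.

\begin{cor}\label{cor1}
Let $X$ be rationally connected.
\begin{enumerate}
\item Suppose that $n=3$ and that $D$ is birational to a K3 surface of Picard number $\rho$ without elliptic pencil. Then $\cd\Ram(D)\leq\rho-1$. If $\rho=1$, then $\Ine(D)$ is finite cyclic or a de Jonqui\`eres torus. If $\rho=2$, then $\Ram(D)$ and the commutator subgroup of $\Ine(D)$ are free.
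\item Suppose that $D$ is birational to a simply connected smooth projective variety with trivial canonical class and Picard number $1$, and that $(Y,D)$ has a good minimal model. Then $\Ine(D)$ is finite cyclic or a de Jonqui\`eres torus.
\end{enumerate}
\end{cor}

The closest earlier result is Theorem A of \cite{ACM}. It assumes that $X$ is a terminal Fano variety of Picard number $1$, that $D$ is anticanonical, that $(X,D)$ is terminal, and that $\Cl(D)$ is generated by a divisor of $X$. In Corollary \ref{cor1} the birational embedding of $D$ is arbitrary.

\medskip

Like Castelnuovo, we use adjunction. We apply it to all polarizations of the ambient variety at once. Polarizations form a contractible space, and the last adjoint of each of them defines a Fano variety over a subfield of $L$. The rank of the class group of this Fano variety stratifies the space. An admissible group permutes the Fano varieties freely, so its cohomological dimension is less than the number of possible ranks. For Theorem \ref{teo1} we bound the rank by Birkar's boundedness theorem. For Theorem \ref{teo2} we use only models that are crepant for the pair, and bound the rank by restricting divisors to $D$.

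Varying a polarization along the boundary of the pseudo-effective cone is the idea behind the Sarkisov program of Hacon and McKernan \cite{HM}, which was adapted to Calabi--Yau pairs in \cite{CK}. Our Fano varieties are the generic fibres of fibrations of the kind used in \cite{BLZ}. Following a program of Shokurov, Y.~He \cite{He} assembled such fibrations into a contractible complex, in general of infinite dimension. Keeping only the generic fibres is what gives finite bounds here.

\medskip

In the last section we show that $(*)$ cannot be dropped, and that the bounds are attained by Examples \ref{exes1} b) and c).

\section{Adjoint models}

We assume $(*)$ throughout this section, except in Lemma \ref{lem:psef}. We identify prime divisors with their valuations, and write $D$ for the corresponding divisor on any model. Discrepancies are denoted $a(E;X,\Delta)$, so that canonical means $a\geq0$ for all exceptional $E$. We refer to \cite{Kol} for singularities of pairs and adjunction. We use the results of \cite{BCHM} over function fields of complex varieties; they follow from the relative statements by spreading out.

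\begin{lem}\label{lem:ram}
If $L$ is the function field of a smooth conic over $K\supset\C$, then $v$ is trivial on $K$ and $[\C(D):K]\geq2$. The group $\Ram(D)$ is admissible.
\end{lem}
\begin{proof}
Choose $Y$ as in $(*)$ such that the fibration defined by $K$ is a morphism. A general fibre $\gamma$ satisfies $0\leq(K_Y+D)\cdot\gamma=D\cdot\gamma-2$, which gives the first assertion. So a $K$-automorphism $g\in\Ine(D)$ fixes two geometric points of the conic, and $\lambda(g)$ is its multiplier at one of them. If $\lambda(g)=1$, then $g=1$.

Now let $g\in\Ram(D)$ have finite order $m$, and put $\mu=\frac1m\sum g^i$. For $h\in L^*$, each $g^i(h)/h$ has residue $1$, so $\mu(h)\neq0$. Since $\mu(f-\mu(f))=0$, we get $f=\mu(f)$ for all $f\in L$. Thus $g=1$.
\end{proof}

In particular $\lambda$ is injective on finite subgroups of $\Ine(D)$, which are therefore cyclic.

\begin{lem}\label{lem:psef}
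If $X$ is rationally connected and $D$ is not uniruled, then $(*)$ holds.
\end{lem}
\begin{proof}
Otherwise a $(K_Y+D)$-minimal model program ends with a Mori fibre space $Y'\to S$. It does not contract $D$, since contracted divisors are uniruled. If $D$ does not dominate $S$, it is a union of fibres, hence uniruled. If $D\to S$ is surjective with fibres of positive dimension, then $D$ is uniruled by adjunction. In the remaining case $Y'\to S$ is a conic bundle and $D$ has degree $1$ over $S$. Then $D$ is birational to $S$, which is rationally connected of positive dimension. Each case is a contradiction.
\end{proof}

In the next lemma the base is the function field of a complex variety, or the ring of a divisorial valuation of such a field.

\begin{lem}\label{lem:adj}
Let $(T,F+B)$ be a $\Q$-factorial dlt pair, projective over the base, with $K_T+F+B\sim_\Q0$. Suppose that the prime divisor $F$ is a non-uniruled projective variety of positive dimension over a field. Then $F$ is disjoint from the support of $B$, and $T$ is regular at the codimension one points of $F$. Moreover $F$ has canonical singularities and $K_F\sim_\Q0$.
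\end{lem}
\begin{proof}
The variety $F$ is normal, and $K_F+\Delta\sim_\Q0$, where $\Delta\geq0$ is the different. On a resolution $\mu:F'\to F$ write $K_{F'}+\Delta'=\mu^*(K_F+\Delta)$. By \cite{BDPP}, the divisor $-\Delta'\sim_\Q K_{F'}$ is pseudo-effective. Pushing forward gives $\Delta=0$, which implies the first two assertions. Now $-\Delta'$ is exceptional and pseudo-effective, hence effective, so $F$ is canonical.
\end{proof}

We treat two settings together. In each there are a field $k$ with $\C\subset k\subset L$, algebraically closed in $L$, a projective model $X_0$ of $L/k$, a set $\calv$ of divisorial valuations of $L/k$, and a group $G\subset\Ine(D)$ acting trivially on $k$.

\begin{itemize}
\item[(I)] We have $k=\C$, the variety $X_0$ is smooth and uniruled and contains $D$, and $\calv$ consists of all divisorial valuations.
\item[(II)] The variety $X_0$ is $\Q$-factorial and contains $D$, the pair $(X_0,D)$ is canonical, and $K_{X_0}+D\sim_\Q0$. The set $\calv$ consists of $D$ and all $E$ with $a(E;X_0,D)=0$.
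\end{itemize}

In (II), for $m$ sufficiently divisible, there is up to $k^*$ a unique $m$-canonical form $\omega$ with a pole of order at most $m$ along $D$ and no pole along any other valuation. The set $\calv\setminus\{D\}$ is defined by $\ord_E\omega=0$. So $\calv$ is $G$-invariant in both settings.

Call a smooth projective model $Y$ of $L/k$ \emph{good} if $D$ is smooth on $Y$ and $Y$ dominates $g(X_0)$ for some $g\in G$. For such $Y$, let $Y^\flat$ be a $\Q$-factorial projective model whose prime divisors are exactly those of $Y$ that belong to $\calv$. In (I) we take $Y^\flat=Y$. In (II), the model $Y^\flat$ is obtained from $g(X_0)$ by extracting finitely many divisors of discrepancy zero \cite[Cor.~1.4.3]{BCHM}; the pair $(Y^\flat,D)$ is canonical and $K_{Y^\flat}+D\sim_\Q0$. In both settings $K_{Y^\flat}$ is not pseudo-effective. We write $M^\flat$ for the push-forward to $Y^\flat$ of a divisor class $M$ on $Y$.

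Consider the quadruples $(Y,A,g,m)$, where $g\in G$, $m\in\Z$, $Y$ is a good model dominating $g(X_0)$, and $A$ is a very ample divisor class on $Y$. Put $(Y,A,g,m)<(Y',A',g',m')$ if $m<m'$ and $Y'$ dominates $Y$. This ordered set is directed, so its order complex $\cale$ is contractible. The group $G$ acts freely on the quadruples and preserves the order. Hence it acts freely on $\cale$.

Let $\sigma$ be a closed simplex of $\cale$, with vertices $(Y_i,A_i,g_i,m_i)$, $0\leq i\leq \ell$, in increasing order. Let $Y$ be a good model dominating $Y_\ell$, and regard the $A_i$ as classes on $Y$. For $s\in\R_{\geq0}^{\ell+1}$ put
\[W(s)=K_{Y^\flat}+\sum s_iA_i^\flat .\]
We denote by $|W|_\R$ the set of effective $\R$-divisors that are $\R$-linearly equivalent to $W$.

\begin{lem}\label{lem:bchm}
Let $0<a<b$ be rational. The set of $s\in\R_{\geq0}^{\ell+1}$ such that $a\leq\sum s_i\leq b$ and $W(s)$ is pseudo-effective is a polytope. For each such $s$, the set $|W(s)|_\R$ is not empty, and $W(s)$ has a minimal model on which it is semiample.
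\end{lem}
\begin{proof}
By Corollary 1.1.5, Theorems C and D, and Corollary 3.9.2 of \cite{BCHM}, it suffices to write
\begin{equation}\label{eq:klt}
\delta\,W(s)\sim_\R K_{Y^\flat}+H+\Theta(s),
\end{equation}
where $\delta>0$, the $\Q$-divisor $H$ is ample and general, $\Theta(s)\geq0$ is an affine function of $s$, and $(Y^\flat,H+\Theta(s))$ is klt.

Fix an ample divisor $H_0$ on $Y^\flat$, and write $A_i^\flat\sim_\Q\varepsilon H_0+B_i$ with $\varepsilon>0$ small and $B_i\geq0$. In (I) the $A_i$ are nef and big, so we can arrange that $(Y,b\sum B_i)$ is klt. We take $\delta=1$.

In (II), $A_i$ comes from an ample class on a model on which $D$ is a divisor. So $D$ is not in the augmented base locus of $A_i$, and we can arrange that $D$ is not a component of $B_i$. Since $(Y^\flat,D)$ is plt, the pair $(Y^\flat,(1-\delta)D+\delta b\sum B_i)$ is klt for small rational $\delta>0$. Also $\delta K_{Y^\flat}\sim_\Q K_{Y^\flat}+(1-\delta)D$.

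In both cases we take $H\sim_\Q\delta\varepsilon aH_0$, and represent the remaining multiple of $H_0$ by a general divisor.
\end{proof}

Let $x\in\sigma$ have barycentric coordinates $t=(t_i)$, and put $M=\sum t_iA_i$. Let $\tau(x)$ be the least $\tau$ such that $K_{Y^\flat}+\tau M^\flat$ is pseudo-effective. It is positive, and it is continuous on $\sigma$ because the $A_i^\flat$ are big. The \emph{last adjoint} of $x$ is
\[W_x=K_{Y^\flat}+\tau(x)M^\flat .\]
Let $\Sigma(x)$ be the set of $E\in\calv$ that either are not divisors on $Y$, or are components of some member of $|W_x|_\R$.

\begin{lem}\label{lem:indep}
The number $\tau(x)$ and the set $\Sigma(x)$ depend only on $x$. In particular $\Sigma(gx)=g\Sigma(x)$ for all $g\in G$.
\end{lem}
\begin{proof}
It is enough to compare $Y$ with a good model $\pi:Y'\to Y$. A member of $|K_{Y^\flat}+\tau M^\flat|_\R$ is the same thing as an $\R$-divisor $\Gamma\sim_\R K_Y+\tau M$ on $Y$ whose coefficients along $\calv$ are non-negative. The map $\Gamma\mapsto\Gamma'=\pi^*\Gamma+K_{Y'/Y}$ identifies the $\R$-linear equivalence classes of $K_Y+\tau M$ and $K_{Y'}+\tau\pi^*M$. So it suffices to show that, for $\Gamma$ as above, every $\pi$-exceptional $E\in\calv$ has positive coefficient in $\Gamma'$.

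Since $a(E;Y,0)>0$, this is clear in (I). In (II), the form $\omega$ gives $K_Y+D\sim_\Q\Delta\geq0$, where the components of $\Delta$ are the divisors of $Y$ outside $\calv$. We have
\[0=a(E;X_0,D)=a(E;Y,D)+\ord_E\Delta .\]
As $(Y,D)$ is canonical, $\ord_E\Delta=0$. So $\Gamma$ is effective near the generic point of the centre of $E$, and the claim follows.
\end{proof}

\begin{pro}\label{pro:fano}
For each $x\in\cale$ there are a field $K$, with $k\subset K\subsetneq L$ and algebraically closed in $L$, and a Fano variety $V(x)$ over $K$ with function field $L$ and canonical singularities, such that the prime divisors of $V(x)$ are exactly the elements of $\calv\setminus\Sigma(x)$. The divisor $D$ is one of them. Both $K$ and $V(x)$ are determined by $\Sigma(x)$.
\end{pro}
\begin{proof}
Take the simplex containing $x$ in its interior, and $Y=Y_\ell$. Then $M$ is ample on $Y$. By Lemma \ref{lem:bchm} there are a $W_x$-negative birational contraction $\varphi:Y^\flat\dasharrow Y_1$, with $Y_1$ $\Q$-factorial, and a fibration $f:Y_1\to S$, such that $\varphi_*W_x$ is $\R$-linearly equivalent to the pull-back of an ample $\R$-divisor. Since $W_x$ is not big, the generic fibre $V'$ of $f$ has positive dimension. Put $K=k(S)$.

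The divisors contracted by $\varphi$ occur in all members of $|W_x|_\R$. Each $f$-vertical divisor occurs in some member. No divisor of $V'$ occurs in any member, because $W_x$ is trivial on $V'$. So the prime divisors of $V'$ are the elements of $\calv\setminus\Sigma(x)$, and $K^*$ is the set of functions that have order zero along all of them.

By \eqref{eq:klt}, the variety $V'$ carries a big klt boundary with numerically trivial log canonical class. So it is of Fano type, and is a Mori dream space. We have $-K_{V'}\equiv\tau(x)M_{V'}$, where $M_{V'}$ is the trace of $M$. Every divisor $N$ on $V'$ is the trace of a divisor on $Y$. As $M$ is ample on $Y$, the class $M_{V'}+\varepsilon N$ is movable for small $\varepsilon$. Hence $-K_{V'}$ lies in the interior of the movable cone, and its ample model $V=V(x)$ is a Fano variety isomorphic to $V'$ in codimension one. The anticanonical ring depends only on the set of prime divisors, so $V$ is determined by $\Sigma(x)$.

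In (II) we have $K_V+D\sim_\Q0$, where $D$ is to be read as zero if it is not a divisor on $V$. Since $-K_V$ is ample, $D$ is a divisor on $V$. The pair $(V,D)$ has the same discrepancies as $(X_0,D)$. So it is canonical, and so is $V$.

In (I), let $E$ be exceptional over $V$. Choose an effective $\Gamma\sim_\R\tau(x)M$ whose support does not contain the centre of $E$ on $Y$. The map $\varphi$ is $(K_Y+\Gamma)$-negative and $K_{V'}+\Gamma_{V'}\sim_\R0$. Therefore
\[a(E;V,0)\geq a(E;V,\Gamma_V)\geq a(E;Y,\Gamma)\geq0,\]
and $V$ is canonical. Suppose that $D$ is not a divisor on $V$. Then a general complete intersection curve in $V$ lies in the smooth locus and avoids the centre of $D$, if there is one. On a suitable good model, these curves give a covering family on which $K+D$ has negative degree. This contradicts $(*)$.
\end{proof}

The group $\Cl(V(x))$ is finitely generated. We define the \emph{rank} of $x$ by
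\[r(x)=\rk\Cl(V(x))\geq1.\]

\begin{pro}\label{pro:semi}
Let $x\in\sigma$. For every $x'\in\sigma$ close enough to $x$, either $\Sigma(x')=\Sigma(x)$ or $r(x')<r(x)$.
\end{pro}
\begin{proof}
We use the same model $Y$ for all points of $\sigma$. Choose $a,b$ with $a<\tau<b$ on $\sigma$, and let $\Pi$ be the polytope of Lemma \ref{lem:bchm}. The point $s(x)=\tau(x)t$ lies in $\Pi$ and depends continuously on $x$. Near $s(x)$ the polytope is a cone with vertex $s(x)$. So $s''=2s(x')-s(x)$ lies in $\Pi$ when $x'$ is close to $x$. Now
\[2W_{x'}=W_x+W(s''),\qquad |W(s'')|_\R\neq\emptyset,\]
and therefore $\Sigma(x)\subset\Sigma(x')$.

It follows that $\Cl(V(x'))$ is the quotient of $\Cl(V(x))$ by the classes of the divisors in $\Sigma(x')\setminus\Sigma(x)$. A prime divisor on a projective variety is not a torsion class. So the rank drops unless the two sets are equal.
\end{proof}

\begin{pro}\label{pro:stab}
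The stabilizer of $\Sigma(x)$ in $G$ is contained in $H(K)$, for an algebraic subgroup $H\subset\Aut(V(x))$ that is finite or a one-dimensional torus. In particular each of its elements has finite order or is a de Jonqui\`eres element.
\end{pro}
\begin{proof}
Let $g$ preserve $\Sigma(x)$. It preserves $K$. Since $D$ is a divisor on $V=V(x)$, the field $K$ embeds in $\C(D)$, so $g$ acts trivially on $K$. It preserves the anticanonical ring, so it is an automorphism of $V$. Let $H$ be the linear algebraic $K$-group of automorphisms of $V$ that fix $D$ pointwise.

Over $\overline K$, choose a point $z\in D$ at which $V$ and $D$ are smooth. The action on the normal line at $z$ is a character $\chi$ of $H$. An element of finite order in $\ker\chi$ acts trivially on $T_zV$, so it is trivial. Hence $\ker\chi$ is unipotent. It is thus the unipotent radical of $H$, and is defined over $K$.

Suppose that $\ker\chi$ is not trivial. Then it contains $\G_a$, and $L=K'(u)$, with $\G_a$ acting trivially on $K'$ and by translations on $u$. By Lemma \ref{lem:ram}, $D$ is a point of degree at least $2$ of $\proj^1_{K'}$. Translations do not fix such a point. So $\chi$ is injective, and $H$ is finite or a one-dimensional torus.

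In the second case the generic orbit of $H$ is a geometrically rational curve. So $L$ is the function field of a conic over $L^H$.
\end{proof}

The following Lefschetz property is where $D$ controls the rank.

\begin{pro}\label{pro:lef}
In setting {\rm (II)}, suppose that $D$ is not uniruled, and put $e=\dim V(x)$. If $e=2$, then $D$ has an abelian factor. If $e\geq3$, then $r(x)\leq\varrho(D)$.
\end{pro}
\begin{proof}
Let $T\to V=V(x)$ be a small $\Q$-factorialization, so that $\rho(T)=r(x)$. Let $F\subset T$ be the strict transform of $D$. It is the pull-back of the ample divisor $D\sim_\Q-K_V$, so it is geometrically connected when $e\geq2$. By Lemma \ref{lem:adj}, $F$ is a Calabi--Yau fibre of $D$. If $e=2$, it is a curve of genus $1$.

Suppose that $e\geq3$. We show that $N^1(T)\to N^1(F)$ is injective. Let $N$ be a Cartier divisor on $T$ with $N|_F\equiv0$. Then
\[N\cdot F^{e-1}=0,\qquad N^2\cdot F^{e-2}=0.\]
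Extend scalars to $\overline K$. Let $S\subset V$ be the intersection of $e-2$ general members of a very ample system $|mD|$. The morphism $T\to V$ is an isomorphism outside a subset of $V$ of codimension at least $3$, which $S$ avoids. The Hodge index theorem gives $N|_S\equiv0$.

By Kawamata--Viehweg vanishing, $H^1(V,\calo_V)=0$, and $H^i(V,\calo_V(-jmD))=0$ for $i<e$ and $j>0$. The Koszul complex then gives $H^1(S,\calo_S)=0$, so $N|_S$ is torsion. For a normal projective variety of dimension at least $3$, restriction to a general very ample divisor is injective on class groups \cite{RS}. Hence $\Cl(V)\to\Cl(S)$ is injective, and $N$ is torsion.

We conclude that $r(x)\leq\rho(F)\leq\varrho(D)$.
\end{proof}

\section{Proof of the theorems}

\begin{pro}\label{pro:cd}
In either setting, suppose that $G$ is admissible and that $r(x)\leq m$ for all $x\in\cale$. Then $\cd G\leq m-1$.
\end{pro}
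\begin{proof}
Let $P$ be the set of all the $\Sigma(x)$. The rank is a $G$-invariant function on $P$, and $G$ acts freely on $P$ by Proposition \ref{pro:stab}. For $q\in P$, the set
\[\{x\in\cale:\ \Sigma(x)=q\ \text{ or }\ r(x)<r(q)\}\]
meets every closed simplex in an open subset, by Proposition \ref{pro:semi}. So it is open in $\cale$. Thus $\Sigma$ is locally constant on each subspace $\cale_j=r^{-1}(j)$.

The CW complex $B=\cale/G$ is a $K(G,1)$. Let $B_j$ be the image of $\cale_j$, and let $P_0\subset P$ be a set of orbit representatives. The set $\cale_j\cap\Sigma^{-1}(P_0)$ is open in $\cale_j$ and maps bijectively onto $B_j$. It therefore defines a continuous section of the covering $\cale\to B$ over $B_j$. Every open subset of a CW complex is paracompact, so this section extends to an open neighbourhood $U_j$ of $B_j$ \cite[Ch.~II, Th.~3.3.1]{God}.

We have covered $B$ by $m$ open sets over which its universal covering is trivial. The conclusion is now the usual bound by the Lusternik--Schnirelmann category (compare \cite{EG}). Indeed, the trivializations and a partition of unity give an equivariant map from $\cale$ to the join of $m$ copies of $G$, which is a free $G$-complex of dimension $m-1$. So the identity of $B$ factors up to homotopy through a complex of dimension $m-1$.
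\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
Fano varieties of dimension at most $n$ with canonical singularities form a bounded family \cite{Bir}. Stratifying this family and resolving it, we see that the ranks of their class groups are bounded. Let $c(n)+1$ be the maximum. A del Pezzo surface with canonical singularities has rank at most $9$, and this value occurs, so $c(2)=8$.

The rank does not decrease on passing to an algebraic closure. Hence $r\leq c(n)+1$ in setting (I), and Proposition \ref{pro:cd} applies. The group $\Ram(D)$ is admissible by Lemma \ref{lem:ram}.

For non-uniruled divisors, $(*)$ is Lemma \ref{lem:psef}. For rational plane curves it follows from the theorem of Coolidge and Kumar--Murthy \cite{KuMu}: such a curve is Cremona equivalent to a line if $|m(K_Y+D)|=\emptyset$ for all $m>0$.
\end{proof}

For Theorem \ref{teo2} we also need the case in which $D$ lies over a divisor in the base of a Calabi--Yau fibration.

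\begin{lem}\label{lem:vert}
Suppose that $D$ is not uniruled and has no abelian factor. Let $k\subsetneq L$ be a subfield containing $\C$, algebraically closed in $L$, on which $v$ is not trivial. Suppose that $L/k$ has a projective model with canonical singularities and torsion canonical class. Then it has a $\Q$-factorial terminal model $X_0$ with
\[K_{X_0}\sim_\Q0,\qquad H^1(X_0,\calo_{X_0})=0,\qquad\rho(X_0)\leq\varrho(D).\]
\end{lem}
\begin{proof}
The restriction of $v$ to $k$ is a multiple of a divisorial valuation. Realize it by a divisor $B$ on a smooth model $Z$ of $k$, and let $\calo$ be its ring. Choose a smooth model $Y\to Z$ containing $D$, on which the pull-back $\sum m_iE_i$ of $B$ has simple normal crossings.

The pair $(Y,\sum(1-\varepsilon m_i)E_i)$ is klt, and has a good minimal model over a dense open subset of $Z$. By \cite[Thm.~1.1]{HX} it has one over $Z$, which is reached by a minimal model program. This is also a program for $K_Y+\sum E_i$. Localizing, we obtain a projective $\Q$-factorial scheme $\calx$ over $\calo$, with reduced special fibre $\Phi$, such that $(\calx,\Phi)$ is dlt and $K_\calx+\Phi\sim_\Q0$. Its generic fibre $X_0$ is $\Q$-factorial and terminal.

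The divisor $D$ is not uniruled, so it survives as a component $F$ of $\Phi$. By Lemma \ref{lem:adj}, $F$ meets no other component. The special fibre is geometrically connected. So it equals $mF$ for some $m$, and $F$ is a Calabi--Yau fibre of $D$.

Every divisor on $X_0$ extends to a $\Q$-Cartier divisor on $\calx$. A divisor that is numerically trivial on $F$ is numerically trivial on $X_0$, as one sees by specializing curves. Hence $\rho(X_0)\leq\rho(F)\leq\varrho(D)$.

Finally, adjoin to $\calo$ an $m$-th root of a uniformizer, and let $\calx'$ be the normalized base change. The map $\calx'\to\calx$ is \'etale in codimension one, and the special fibre $F'$ of $\calx'$ is reduced. The pair $(\calx',F')$ is plt, so $F'$ is normal. By Lemma \ref{lem:adj} and purity of the branch locus, $F'\to F$ is \'etale in codimension one. Since $D$ has no abelian factor, $H^1(F',\calo_{F'})=0$. Semicontinuity gives $H^1(X_0,\calo_{X_0})=0$.
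\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
Condition $(*)$ holds by Lemma \ref{lem:psef}.

For (1), use setting (II) with $k=\C$ and with $X_0$ a small $\Q$-factorialization of $X$. The rank is $1$ if $V(x)$ is a curve, and at most $9$ if it is a surface. Otherwise it is at most $\varrho(D)$, by Proposition \ref{pro:lef}. We conclude by Proposition \ref{pro:cd}.

\smallskip

For (2), let $(X_1,D)$ be a $\Q$-factorial good minimal model of $(Y,D)$, and let $X_1\to Z$ be the fibration defined by $K_{X_1}+D$. The divisor $D$ has not been contracted, so $(X_1,D)$ is canonical. On a resolution $Y'$ on which $D$ is smooth, and for divisible $m$, the pull-back of $m(K_{X_1}+D)$ is the moving part of $|m(K_{Y'}+D)|$. So $\Ine(D)$ acts on $(X_1,D)$ by crepant birational maps. For a projective log canonical pair with semiample log canonical divisor, such maps act on each space of log pluricanonical forms through a finite group \cite[Thm.~1.1]{FG}.

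Put $k=\C(Z)$. The kernel $I_0$ of the action of $\Ine(D)$ on $k$ is thus a normal subgroup of finite index. Put $G_0=G\cap I_0$. As $G$ is torsion-free, Serre's theorem gives $\cd G=\cd G_0$ \cite[VIII.3.1]{Bro}. If $k=L$, then $\Ine(D)$ is finite, hence cyclic, and we are done. Otherwise there are two cases.

\smallskip

\emph{Suppose that $D$ dominates $Z$.} The generic fibre of $X_1\to Z$ is in setting (II). By Proposition \ref{pro:lef}, no $V(x)$ is a surface, and $r\leq\max(\varrho(D),1)$. Proposition \ref{pro:cd}, applied to $G_0$, gives the bound.

If $\varrho(D)\leq1$, apply the construction to the whole group $I_0$. Since $r=1$ everywhere, Proposition \ref{pro:semi} shows that $\Sigma$ is constant on the connected complex $\cale$. So $I_0\subset H(K)$, with $H$ as in Proposition \ref{pro:stab}. If $I_0$ is finite, then $\Ine(D)$ is finite cyclic. Otherwise $H$ is a torus in which $I_0$ is dense, and $L$ is the function field of a conic over $K'=L^{I_0}$. The group $\Ine(D)$ normalizes $I_0$, so it preserves $K'$. It acts trivially on $K'$, because $K'$ embeds in $\C(D)$ by Lemma \ref{lem:ram}. A non-trivial automorphism of a conic fixes at most two geometric points, so $[\C(D):K']=2$. Thus $\Ine(D)$ is a de Jonqui\`eres torus.

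\smallskip

\emph{Suppose that $D$ does not dominate $Z$.} Take $X_0$ as in Lemma \ref{lem:vert}. Its birational transformations are isomorphisms in codimension one. So $I_0$ acts on $N^1(X_0)$, preserving the lattice of Weil divisors and the big cone $\Omega$.

The stabilizer of a rational class in $\Omega$ is finite. Indeed, since $H^1(X_0,\calo_{X_0})=0$, it preserves the complete linear system of a suitable multiple of the class, and this system defines a birational map. So the stabilizer lies in a linear algebraic group acting faithfully on a non-uniruled variety, and such a group is finite.

The cone $\Omega$ is open and convex, and its closure contains no line. Hence the image of $I_0$, being discrete, acts properly discontinuously on $\Omega/\R_{>0}$. A finite subgroup of this image fixes a rational class of $\Omega$, namely the sum of a rational orbit. So $I_0$ itself acts properly with finite stabilizers. The torsion-free group $G_0$ therefore acts freely and properly on $\Omega/\R_{>0}$, which is a contractible manifold of dimension $\rho(X_0)-1$. This gives $\cd G_0\leq\varrho(D)-1$. If $\varrho(D)\leq1$, the manifold is a point, and $\Ine(D)$ is finite cyclic.
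\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $D_0$ be the given smooth model of $D$, and let $F$ be a Calabi--Yau fibre. The volume form of $D_0$ induces a regular canonical form on $F$, which vanishes along no divisor of $F$. On the other hand, it vanishes along every valuation that is exceptional over $D_0$. So all prime divisors of $F$ are divisors of $D_0$, and $\Cl(F)$ is a quotient of $\mathrm{Pic}(D_0)$. Hence $\varrho(D)\leq\rho(D_0)$.

If $\rho(D_0)=1$, no divisor of $D_0$ can be missing from $F$. Then $\kappa=\C$ and $F\simeq D_0$. As $D_0$ is smooth and simply connected, $D$ has no abelian factor. This proves (2).

Let now $D_0$ be a K3 surface without elliptic pencil. Then $F$ is not a curve, so it is obtained from $D_0$ by contracting $(-2)$-curves. We have $\rho\leq4$, because an indefinite lattice of rank at least $5$ is isotropic. So at most three curves are contracted, and the orbifold Euler number of $F$ is positive. An irregular cover of $F$, \'etale in codimension one, would be an abelian or bielliptic surface, whose Euler number is zero. Hence $D$ has no abelian factor, and Theorem \ref{teo2}(2) applies. Finally, a group of cohomological dimension at most $1$ is free \cite{Swa}.
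\end{proof}

\section{Final remarks}

We show that the hypothesis $(*)$ is needed, and that the bounds cannot be improved in the first cases.

\begin{pro}\label{pro:sharp}
The cohomological dimension of $\Ram(D)$ is infinite for a line in $\proj^2$. It equals $8$ for every smooth plane cubic, and $1$ for the K3 surface of Example \ref{exes1} {\rm c)}.
\end{pro}
\begin{proof}
For the line $y=0$, the maps $(x,y)\mapsto(x+yf(y),y)$, with $f\in\C[y]$, lie in $\Ram(D)$. They form a torsion-free abelian group of infinite rank.

\smallskip

Let $D$ be a smooth cubic, with a flex as origin. Choose torsion points $p_1,\dots,p_8$ of distinct prime orders. Let $N$ be the product of these orders, and put $p_9=-\sum_{i\leq8}p_i$. The nine points are distinct, and are the base points of a pencil of cubics containing $D$. No three of them have sum zero, so no member of the pencil contains a line. Blowing them up gives an elliptic surface with irreducible fibres and with sections $E_1,\dots,E_9$. By the Shioda--Tate formula, the $E_i-E_9$ generate a subgroup $\Z^8$ of the Mordell--Weil group.

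The translations by $N(E_i-E_9)$ fix the fibre $D$ pointwise. They also fix the parameter of the pencil, which we may take as a uniformizer along $D$. So $\Z^8\subset\Ram(D)$, and Theorem \ref{teo1} gives $\cd\Ram(D)=8$.

\smallskip

In Example \ref{exes1} c), let $T_1,T_2$ be the two tori, and let $K_1,K_2$ be their fixed fields, which together generate $L$. If $T_2$ commuted with $T_1$, it would preserve $K_1$. It would then act trivially on $K_1\subset\C(D)$, and hence on $L$. So $\Ine(D)$ is not abelian, and $\Ram(D)\neq1$. Corollary \ref{cor1} gives $\cd\Ram(D)=1$.
\end{proof}

Theorem \ref{teo1} also shows that the tori of \cite{BPV} account for all large abelian subgroups.

\begin{cor}
Under the hypotheses of Theorem \ref{teo1}, every abelian subgroup of $\Ine(D)$ containing $\Z^{c(n)+1}$ lies in a de Jonqui\`eres torus. In particular this holds for every uncountable abelian subgroup.
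\end{cor}
\begin{proof}
The subgroup $\Z^{c(n)+1}$ is not admissible, so it contains a de Jonqui\`eres element $g$ of infinite order. Then $L$ is the function field of a conic over the fixed field $K$ of $g$. By Lemma \ref{lem:ram}, $K$ embeds in $\C(D)$ and $D$ is a point of degree $2$. Every element of $\Ine(D)$ commuting with $g$ preserves $K$, and so acts trivially on it.

For the last assertion, the torsion of an abelian subgroup embeds by $\lambda$ in the roots of unity, so it is countable. An uncountable abelian subgroup therefore has infinite rank.
\end{proof}

\begin{rem}
We do not know the optimal value of $c(n)$ for $n\geq3$, nor whether the bound $\varrho(D)-1$ is attained when $\varrho(D)\geq3$. Our method does not apply to smooth hypersurfaces of degree at most $n$ in $\proj^n$, which do not satisfy $(*)$. The ten-nodal plane sextic satisfies $(*)$, but we do not settle Coble's question of whether a very general one has trivial inertia group; see \cite{OY,Pie}.
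\end{rem}

\end{document}
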